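# Limits of discrete groups with unbounded torsion in pinched negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich described the limits of discrete, possibly non-faithful, representations into a rank one Lie group, and conjectured that his results extend to varying pinched Hadamard manifolds. We prove this extension. We also remove finite presentability from his splitting theorem, and show that the limit group itself splits over a virtually nilpotent subgroup. The main tool is a splitting theorem for finitely generated groups acting on $\mathbb R$-trees. It shows in particular that Guirardel's splitting theorem holds under the ascending chain condition alone.

## 1. Introduction

Fix $n\ge2$ and $a\ge1$. A *pinched manifold* is a complete simply connected Riemannian $n$-manifold with sectional curvature in $[-a^2,-1]$. A group of isometries of $X$ is *elementary* if it has a finite orbit in $X\cup\partial X$. A discrete group $H$ has a largest finite normal subgroup $\Phi(H)$ (see §3). A group *splits over* $E$ if it is a nontrivial amalgam or an HNN extension over $E$.

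Throughout, $\Gamma$ is a group with a finite symmetric generating set $S\ni1$, and
$$\rho_i:\Gamma\to\operatorname{Isom}(X_i)$$
are homomorphisms with discrete images $\Gamma_i$, where the $X_i$ are pinched manifolds. We assume neither faithfulness nor any bound on torsion. Put
$$\Phi_i=\Phi(\Gamma_i),\qquad b_i=\inf_{x\in X_i}\max_{s\in S}d(x,\rho_i(s)x).$$
Fix a nonprincipal ultrafilter $\omega$. Limits in $i$ and the words "almost all" refer to $\omega$. The *limit group* is
$$L=\Gamma/\{g:\rho_i(g)=1\text{ for almost all }i\}.$$

### Previous results

Kapovich [K] treats the case where all $X_i$ equal one rank one symmetric space. He proves that an algebraic limit of nonelementary groups $\Gamma_i$ is nonelementary, and is discrete unless $|\Phi_i|\to\infty$. If $b_i\to\infty$, he proves that the limiting action on an $\mathbb R$-tree $T$ is small and "semistable". If moreover $\Gamma$ is **finitely presented**, then $\Gamma$ splits over a finitely generated subgroup whose image in $\operatorname{Isom}(T)$ is virtually solvable. His proofs use algebraic hulls. He writes that the results probably extend to pinched manifolds, where such hulls are missing.

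In variable curvature, the convergent case was treated by Martin [Ma] for bounded torsion. Cavallucci and Sambusetti [CS] treat torsion-free groups acting on a wider class of spaces. In the divergent case, Belegradek [Be] obtains splittings for free actions of finitely presented groups. Groves, Hull and Liang [GHL] analyze non-faithful maps from finitely generated groups to 3-manifold groups.

For finitely generated groups acting on $\mathbb R$-trees, the reference result is Guirardel's [Gu]. It assumes the ascending chain condition. It also assumes that stabilizers of unstable arcs are finitely generated and are not conjugate to proper subgroups of themselves. Guirardel and Levitt [GL1, §9] allow a weaker stability condition, but assume relative finite presentability. Some hypothesis is necessary: Minasyan [Mi] constructed a finitely generated group that does not split but acts nontrivially on an $\mathbb R$-tree with finite arc stabilizers.

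### New results

Arcs are compact and nondegenerate, and $G(I)$ denotes the pointwise stabilizer of an arc $I$ in a group $G$.

**Theorem A.** *Suppose $b_i\to\infty$, and let $T$ be the minimal limiting $\mathbb R$-tree. There is $k=k(n)$ such that the following hold.*

1. *$L$ splits over a subgroup containing a nilpotent subgroup of index at most $k$ and class at most $n+2$. Hence $\Gamma$ splits over the preimage $E$ of this subgroup. If $\Gamma$ is finitely presented, it also splits over a finitely generated subgroup of $E$, with finitely generated vertex groups.*
2. *The action on $T$ is semistable in the sense of [K]. More precisely, there are subgroups $\mathbb A(I)\supset\Gamma(I)$ of $\Gamma$, depending equivariantly on the arc $I$, with virtually nilpotent image in $L$. They increase as $I$ shrinks, take at most $n+2$ values along a nested sequence of arcs, and are not conjugate to proper subgroups of themselves.*
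3. *If the $\Gamma_i$ are nonelementary and $g\in\Gamma$ acts trivially on $T$, then $\rho_i(g)\in\Phi_i$ for almost all $i$.*

To my knowledge, the splitting of $L$ is new even for representations into a fixed rank one Lie group of general dimension. "Nilpotent" cannot be replaced by "abelian" (Example 4.4). Arguing by contradiction gives a uniform compactness statement.

**Corollary.** *Suppose $\Gamma$ is finitely generated and no quotient of $\Gamma$ splits over a virtually nilpotent group; for example, suppose $\Gamma$ has property FA. Then there is $R=R(\Gamma,S,n,a)$ such that every action of $\Gamma$ on a pinched manifold with discrete image has a point moved at most $R$ by $S$.*

For the convergent case, suppose there are points $o_i\in X_i$ moved a uniformly bounded distance by $\rho_i(S)$. Let $X_\infty$ be the ultralimit of $(X_i,o_i)$, a proper CAT$(-1)$ space, and let $\rho_\infty$ be the limiting action of $\Gamma$. The *geometric limit* $\Gamma^{\rm geo}\supset\rho_\infty(\Gamma)$ consists of the limits of sequences $g_i\in\Gamma_i$ with $d(o_i,g_io_i)$ bounded.

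**Theorem B.** *In this situation, suppose the $\Gamma_i$ are nonelementary.*

1. *$\rho_\infty(\Gamma)$ is nonelementary.*
2. *The limit of the groups $\Phi_i$ is a compact open normal subgroup of $\Gamma^{\rm geo}$. The group $\Gamma^{\rm geo}$ is discrete if and only if $\lim|\Phi_i|<\infty$. In the nondiscrete case, almost all $\Gamma_i$ preserve the proper totally geodesic submanifold $\operatorname{Fix}\Phi_i$.*
3. *If $\rho_\infty(g)=1$, then $\rho_i(g)\in\Phi_i$ for almost all $i$.*

To state the result on trees, let $G$ act isometrically on an $\mathbb R$-tree $T$. A *germ* at $x$ is a class of arcs $[x,y]$, two such arcs being equivalent if they share an initial subarc. An arc *contains* a germ if it contains a representative of it. An arc is *stable* if all its subarcs have the same stabilizer. A germ is stable if it has a stable representative. The tree is *piecewise stable* if every arc is a finite union of stable arcs. The *ascending chain condition* says that $G(I_j)$ is eventually constant for all nested arcs $I_1\supset I_2\supset\cdots$ with lengths tending to $0$.

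**Definition.** A *rank* is a $G$-invariant function $r$ from arcs to ordinals such that $r(J)\le r(I)$ whenever $J\subset I$. A subarc $J\subset I$ is *full* if $r(J)=r(I)$. An arc $I$ is

- *steady* if $G(J)=G(I)$ for all full subarcs $J$;
- *radial* if, whenever $g\in G$ and both $J$ and $gJ$ are full subarcs of $I$, the element $g$ fixes $J$ pointwise.

The action is *graded* if, for some rank, every arc is a finite union of arcs each of which is steady or radial.

**Theorem C.** *Let a finitely generated group $G$ have a minimal graded action on an $\mathbb R$-tree $T$, with no global fixed point.*

1. *Either $T$ is piecewise stable, or $G$ splits over the stabilizer of an unstable arc or germ.*
2. *Either $T$ is a line, or $G$ splits over a germ stabilizer, or $G$ splits over a group $E$ having an arc stabilizer $G(I)$ as a normal subgroup with $E/G(I)$ cyclic.*
3. *Every action satisfying the ascending chain condition is graded. For such actions, germ stabilizers can be omitted from (1) and (2).*

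Cyclic groups may be finite or trivial. Part (3) removes both hypotheses on unstable arc stabilizers from [Gu, Corollary 5.2].

The chain of conjugates in Lemma 3.2 is Kapovich's idea; we use fixed sets in place of his algebraic hulls. The argument of §2 builds on Stallings folding and on the extended Scott lemma of [Gu]. It differs from the approach of [Gu] in using graphs whose edges carry the *full* arc stabilizers from the outset, so these never have to be approximated by finitely generated groups.

## 2. Proof of Theorem C

We use two elementary facts repeatedly. If an arc is covered by finitely many arcs, each germ in it lies in one of them. If a representative inside $I$ is chosen for every germ in an arc $I$, finitely many of these cover $I$, by compactness.

Recall also that if a finitely generated group acts on a simplicial tree without inversions or a global fixed point, then it splits over the stabilizer of any edge of the minimal subtree.

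### 2.1. A complexity for graphs

A *$G$-graph* is a connected graph $Z$ with an action of $G$ without inversions and with finite quotient. A vertex $v$ is *fat* if $G_v\ne G_e$ for some incident edge $e$. Put
$$c(Z)=2\operatorname{rank}H_1(Z/G)+\#\{\text{orbits of fat vertices}\}.$$
We consider three moves $Z\to Z'$: subdividing an orbit of edges, collapsing an orbit of edges, and *folding*. For a fold, take edges $e,e'$ issuing from a common vertex, lying in different orbits of unoriented edges, and satisfying $G_e=G_{e'}$. Then identify $ge$ with $ge'$ for all $g\in G$.

**Lemma 2.1.** *For each move, $c(Z')\le c(Z)$. If equality holds, then $Z\to Z'$ is a homotopy equivalence.*

*Proof.* Subdivision is clear. Consider collapsing the orbit of an edge $e$ with ends $u,u'$.

If $u,u'$ are in the same orbit, the rank of $H_1(Z/G)$ drops by one and only one vertex orbit changes. So $c$ drops.

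If they are in different orbits, that rank is unchanged and two vertex orbits merge. If $G_u\ne G_e\ne G_{u'}$, both were fat, so $c$ drops. Otherwise, say $G_u=G_e$. The components of $G\cdot e$ are then stars centered at translates of $u'$, so the collapse is a homotopy equivalence. If neither $u$ nor $u'$ is fat, these stars are single edges and the new vertex is not fat. Hence $c$ does not increase.

For a fold, let $u,u'$ be the terminal vertices of $e,e'$. Replace the orbit of $e'$ by the orbit of a new edge $e''$ from $u$ to $u'$, with stabilizer $G_e$. This slide is an equivariant homotopy equivalence. At each vertex it preserves the stabilizer and the set of stabilizers of incident edges, so it preserves $c$. The fold is this slide followed by the collapse of $G\cdot e''$. ∎

### 2.2. Folding to a tree

Let $D$ be a finite disjoint union of compact intervals. Let $\Psi$ be a finite set of isometries between open subintervals of $D$, closed under inversion. Let $\Omega$ be the finite union of those finite $\Psi$-orbits that contain an endpoint of $D$ or of a domain.

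**Imanishi's theorem** [GLP, Theorem 3.1]. *Each component $U$ of $D\setminus\Omega$ is either* periodic, *meaning that all its points have finite orbits, or* minimal, *meaning that every orbit meeting $U$ is dense in $U$.*

A periodic component contains no endpoint of a domain. Thus any element of $\Psi$ whose domain meets it is defined on all of it, and maps it onto a periodic component.

Now let $G$ and $T$ be as in Theorem C. Suppose we are given a $G$-invariant family of arcs, called *negligible*. Assume that it contains all stable arcs, all subarcs of its members, and all arcs that are finite unions of its members. Call a non-negligible arc $I$ *firm* if $G(J)=G(I)$ for every non-negligible subarc $J\subset I$.

**Proposition 2.2.** *Suppose some arc is not negligible, and every arc is a finite union of negligible and firm arcs. Then $G$ splits over the stabilizer of a firm arc.*

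*Proof.* **Step 1: models.** A *model* is a $G$-graph $C$ with an equivariant map $f:C\to T$, linear on edges, such that every edge $e$ is of one of two kinds:

- *negligible*: $f(e)$ is a point or a negligible arc;
- *active*: $f(e)$ is firm and $G_e=G(f(e))$.

Let $Z(C)$ be obtained from $C$ by collapsing all negligible edges.

Models exist. Map a Cayley graph of $G$ equivariantly to $T$, and subdivide it until every nondegenerate edge image is negligible or firm. In each orbit of edges with firm image choose an edge $e$, and identify $ghe$ with $ge$ for all $g\in G$ and $h\in G(f(e))$.

Two operations take models to models.

(a) Subdivide $C$ at finitely many orbits of points. By firmness, each piece of an active edge is active or negligible. The graph $Z(C)$ changes by subdivisions and collapses.

(b) Let $e,e'$ be active edges in different orbits that issue from a common vertex of $Z(C)$ and have the same oriented image in $T$. Identify $ge$ with $ge'$ in $C$, for all $g$. Since $G_e=G(f(e))=G_{e'}$, the result is a model, and $Z(C)$ changes by a fold.

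Choose a model minimizing $c(Z(C))$. By Lemma 2.1, every finite sequence of operations starting from $C$ induces a homotopy equivalence on $Z(C)$. We will show that any loop in $Z(C)$ becomes null-homotopic after finitely many operations. It will follow that $Z(C)$ is a tree.

**Step 2: the system of isometries of a loop.** Lift the loop to an edge loop $\gamma$ in $C$. Triangulate the finite tree $f(\gamma)$ so that the images of the vertices of $\gamma$ are vertices. This cuts the parameter interval of $\gamma$ into segments, each mapped to a point or onto one edge of the triangulation. Successively cancelling backtracks gives a noncrossing perfect matching of the nonconstant segments. Matched segments traverse the same arc of $T$ in opposite directions.

Choose one edge from each orbit of edges of $C$ on which $f$ is nonconstant. Let $D$ be their disjoint union, and identify each component of $D$ with its image in $T$. The interior of every nonconstant segment projects to an open subinterval of $D$. Each matched pair thus defines an isometry between open subintervals of $D$, which is a restriction of an element of $G$. Let $\Psi$ consist of these isometries and their inverses.

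**Step 3: closures of minimal components are negligible.** Let $U$ be minimal. Inside an arc of least rank in $U$, choose a steady or radial arc $J$. All subarcs of $J$ are full. As orbits are dense in $J$, some element of $G$ carries a subarc of $J$ to a different subarc of $J$. So $J$ is not radial, and is therefore stable. Every point of $U$ has a neighborhood in $U$ that is carried into $J$ by an element of $G$. Hence all germs in $U$ are stable.

Let $\eta$ be the germ at an endpoint of $U$ pointing into $U$. The system $\Psi$ acts on one-sided germs: an element applies to a germ if its domain contains the interior of a representative. Suppose the orbit of $\eta$ is finite. Then, for small $t>0$, the points at distance $t$ along the germs of this orbit form a finite invariant set. This contradicts the minimality of $U$.

So the orbit of $\eta$ contains a germ based outside the finite set $\Omega$. The component containing that germ meets infinite orbits, so it is minimal. That germ is therefore stable, and so is $\eta$. By compactness, $\overline U$ is a finite union of stable arcs.

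**Step 4: killing the loop.** Subdivide $C$ at the preimages of $\Omega$ and of the midpoints of periodic components. By Step 3, every active edge now projects to half of a periodic component. Orient it toward the midpoint. This preferred orientation is $G$-invariant.

A periodic component contains no endpoint of a domain, so each passage of $\gamma$ across an active edge lies within one segment of Step 2. Moreover, $\Psi$ maps periodic components onto periodic components, and midpoints to midpoints. The matching therefore induces a noncrossing perfect matching of the passages across active edges. Matched edges, with their preferred orientations, have the same oriented image in $T$, and are traversed in opposite senses.

The loop in $Z(C)$ consists exactly of these passages. If there are any, some matched pair is consecutive. Write it as $\bar e\,e'$, where $e,e'$ issue from a common vertex and have the same oriented image.

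If these edges lie in one orbit, the preferred orientation shows that $e'=ge$ as oriented edges, for some $g$. Then $g\in G(f(e))=G_e$, so $e=e'$. Otherwise apply operation (b), which respects preferred orientations. In both cases the pair is now a backtrack. Delete it and repeat. After finitely many steps the loop is trivial.

**Step 5: nontriviality.** We have shown that $Z(C)$ is a tree. If $G$ fixed a vertex, $C$ would have a connected invariant subgraph with no active edges. Its image would be all of $T$, by minimality. Every arc of $T$ would then lie in the image of a finite path of negligible edges, and so would be negligible. This is a contradiction. Finally, the edge stabilizers of $Z(C)$ are stabilizers of firm arcs. ∎

### 2.3. Proof of part (1)

Suppose $T$ is not piecewise stable, so that there is an unstable germ. Define the rank of a germ to be the least rank of a representative.

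By finite generation and minimality, there are finitely many arcs such that every arc of $T$ is covered by finitely many of their translates. Cover them by finitely many arcs, each of which is stable or represents an unstable germ of the same rank. Let $h$ be the largest rank of an arc of the second kind. Then $h$ is the maximal rank of an unstable germ. Since the action is graded, we obtain:

> $(*)$ Every arc is a finite union of stable arcs, arcs of rank less than $h$, and steady or radial arcs of rank $h$.

**Case 1: every unstable germ of rank $h$ lies in a steady arc of rank $h$.** Declare an arc negligible if it is a finite union of stable arcs and arcs of rank less than $h$. An arc containing an unstable germ of rank $h$ is not negligible.

A steady arc of rank $h$ is negligible or firm, because its non-negligible subarcs are full. Also, full subarcs of steady arcs are steady. Hence every germ has a negligible or firm representative. By compactness, Proposition 2.2 applies. Firm arcs are unstable, so we are done.

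**Case 2: some unstable germ $\eta$ of rank $h$ lies in no steady arc of rank $h$.** Among the arcs in $(*)$, only the radial ones of rank $h$ can contain a translate of $\eta$. Each contains at most one, since representatives of these translates inside it are full. So every arc contains only finitely many germs of $G\eta$.

For a germ $\xi$ at $x$, let $T_\xi$ be the component of $T\setminus\{x\}$ into which it points. The partition $\{T_\xi,T\setminus T_\xi\}$ separates $y$ from $z$ exactly when $[y,z]$ contains $\xi$. Both parts are convex. Thus the partitions with $\xi\in G\eta$ are distinct and pairwise nested, and any two points are separated by finitely many of them.

By Dunwoody's theorem [DD, II.1.5], such a family of partitions is the edge set of a simplicial $G$-tree, with inclusion of parts giving the order on oriented edges. There are no inversions, since only one part of each partition is open. The edge stabilizers are the conjugates of $G_\eta$.

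It remains to exclude a global fixed point. The tree $T$ is the union of the axes of hyperbolic elements, and the bridge between two disjoint axes lies on the axis of the product. So $\eta$ lies on the axis of some $g\in G$. The sets $g^jT_\eta$, $j\in\mathbb Z$, are strictly nested, so $g$ is hyperbolic in the simplicial tree. Hence $G$ splits over $G_\eta$. ∎

### 2.4. Proof of part (2)

By part (1) we may assume that $T$ is piecewise stable. The reduction below is in the spirit of [Gu, §§1.4, 4]. We use the following theorem of Rips and Sela, a special case of [Gu, Corollary 5.2].

> **(RS)** If a finitely generated group acts minimally on an $\mathbb R$-tree, with trivial arc stabilizers and no global fixed point, then the tree is a line or the group splits over a cyclic subgroup.

Consider the equivalence relation on stable arcs generated by nondegenerate overlap. The union of a class is a subtree all of whose arcs have the same stabilizer. Piecewise stability implies that these subtrees are closed and that finitely many of them cover any arc. Two of them share at most one point. They therefore form a *transverse covering*.

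Its *skeleton* $\Sigma$ has a vertex for each subtree, a vertex for each point lying in at least two subtrees, and edges given by incidence. It is a minimal simplicial $G$-tree with finite quotient. Each vertex group is generated by finitely many elements together with representatives of the incident edge groups. See [Gu, §§1.3–1.5] for these facts.

Fix a subtree $Y$ of the covering, with setwise stabilizer $H$ and arc stabilizer $N$. Then $Q=H/N$ acts on $Y$ with trivial arc stabilizers. If $Y=T$, apply (RS) to $Q$.

Otherwise let $x_1,\dots,x_p\in Y$, $p\ge1$, represent the $H$-orbits of edges of $\Sigma$ at $Y$. Let $Q_j$ be the stabilizer of $x_j$ in $Q$. If some $Q_j$ is cyclic, the corresponding edge of $\Sigma$ gives the required splitting. So assume that no $Q_j$ is cyclic.

Embed each countable group $Q_j$ in a finitely generated group $B_j$ with property FA. This is possible because the $(2,3,7)$ triangle group has property FA [Se] and every countable group embeds in one of its quotients [Ne]. Amalgamate each $B_j$ to $Q$ along $Q_j$. The resulting group $\widehat Q$ is finitely generated.

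The group $\widehat Q$ acts on the $\mathbb R$-tree $\widehat Y$ of the graph of actions in which $Q$ acts on $Y$, and $B_j$ acts on a point attached at $x_j$. This tree is transversely covered by copies of $Y$, so its arc stabilizers are trivial. In particular, $x_j$ is the only fixed point of $B_j$.

A global fixed point in $\widehat Y$ would force $p=1$ and $Qx_1=\{x_1\}$, making $Y$ a leaf of the minimal tree $\Sigma$. So there is none. Nor is there an invariant line: $B_1$ would act on it faithfully with a fixed point, although $B_1$ is not cyclic.

By (RS), $\widehat Q$ acts on a simplicial tree $W$ with cyclic edge stabilizers and no global fixed point. Each $B_j$ fixes a vertex $w_j$, which is the only fixed point of the noncyclic group $Q_j$. If $Q$ fixed a point, that point would equal every $w_j$ and be fixed by $\widehat Q$.

Thus $H$ acts on $W$ without a global fixed point, while the stabilizer of each edge of $\Sigma$ at $Y$ fixes a vertex of $W$. Blow up the vertex $Y$ of $\Sigma$, and its translates, to copies of $W$ [GL2, Lemma 4.12]. Then collapse the old edges. The resulting $G$-tree has no global fixed point, and its edge stabilizers are conjugate to $N$-by-cyclic groups. ∎

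### 2.5. Proof of part (3)

Under the ascending chain condition, stabilizers are eventually constant along *every* nested sequence of arcs. Indeed, if the intersection is an arc, apply the condition to the two complementary end pieces.

So the relation $J\prec I$, defined by $J\subset I$ and $G(J)\ne G(I)$, is well founded. Its ordinal rank
$$r(I)=\sup\{r(J)+1:J\prec I\}$$
is invariant and monotone, and makes every arc steady. Case 2 of §2.3 therefore does not occur. ∎

## 3. Discrete groups of pinched manifolds

We use the following standard facts; see [BGS, Bo].

- **Margulis lemma.** There is $\mu=\mu(n,a)>0$ with the following property. Consider a discrete isometry group of a Hadamard $n$-manifold with curvature in $[-a^2,0]$, generated by elements that move one given point at most $\mu$. Then it has a nilpotent subgroup of index bounded in terms of $n$.
- A discrete isometry group of a pinched manifold is elementary if and only if it contains no nonabelian free group.
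- An infinite elementary discrete group has a limit set of one or two points, and its infinite subgroups have the same limit set. If the limit set is one point, the group preserves each horosphere centered there.
- The fixed set of a finite group is a nonempty connected complete totally geodesic submanifold. Two nested such submanifolds of equal dimension coincide.

For a discrete group $H$, choose a finite normal subgroup whose fixed set has least dimension. The pointwise stabilizer of that set in $H$ is finite and normal. It contains every finite normal subgroup, since a product of two such subgroups is another one. This is $\Phi(H)$.

**Lemma 3.1.** *There is $k=k(n)$ such that every finitely generated elementary discrete isometry group $H$ of a pinched manifold has a nilpotent subgroup of index at most $k$ and class at most $n+2$.*

*Proof.* Here "bounded" means bounded in terms of $n$. First, $H$ has a nilpotent subgroup $N$ of bounded index. If $H$ is finite, apply the Margulis lemma at a fixed point. If its limit set is one point, apply it far along a ray toward that point. Otherwise $H$ preserves a geodesic. It then acts faithfully, discretely and isometrically on the normal bundle, which parallel transport identifies with Euclidean space. Apply the Margulis lemma there after rescaling.

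The torsion subgroup $\tau$ of $N$ is finite. A finite index subgroup of $N$ acts freely on a contractible $n$-manifold. So $N/\tau$ has Hirsch length, and hence class, at most $n$.

Since $\tau$ embeds in $O(n)$, Jordan's theorem gives a normal abelian subgroup of index at most $j=j(n)$, generated by at most $n$ elements. Hence the $j!$-th powers in $\tau$ generate an abelian subgroup $\tau_0$ that is normal in $N$ and has bounded index in $\tau$.

The isotropy representation of $\tau_0$ is faithful, and its isomorphism class is constant along the connected set $\operatorname{Fix}\tau_0$. So $N$ permutes the at most $n$ complex characters occurring in it. The elements of $N$ that fix these characters and act trivially on $\tau/\tau_0$ form a subgroup of bounded index. This subgroup centralizes $\tau_0$, so its class is at most $n+2$. ∎

**Lemma 3.2.** *Let $H$ be a discrete isometry group of a pinched manifold, with finite symmetric generating set $U\ni1$. For $A\subset H$ put*
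$$K_l=\langle wAw^{-1}:w\in U^l\rangle .$$
*If $K_{n+2}$ is elementary, then $H$ is elementary or $A\subset\Phi(H)$.*

*Proof.* We have $uK_lu^{-1}\subset K_{l+1}$ for $u\in U$. If $K_{n+1}$ is infinite, all the groups $uK_{n+1}u^{-1}$ have the same limit set as $K_{n+2}$. So $H$ preserves this finite set and is elementary.

Otherwise $K_0\subset\dots\subset K_{n+1}$ are finite. Their fixed sets have dimensions in $\{0,\dots,n\}$, so $F=\operatorname{Fix}K_l=\operatorname{Fix}K_{l+1}$ for some $l$. For $u\in U$ we get
$$uF=\operatorname{Fix}(uK_lu^{-1})\supset F,$$
and hence $uF=F$. The kernel of the action of $H$ on $F$ is a finite normal subgroup containing $A$. ∎

**Corollary 3.3.** *Let $H$ and $U$ be as above, and let $o$ be any point.*

(a) *If $H$ is nonelementary and $g\in H$ moves each point of $U^{n+2}o$ at most $\mu$, then $g\in\Phi(H)$.*

(b) *If all elements $w[u,v]w^{-1}$, with $u,v\in U$ and $w\in U^{n+2}$, move $o$ at most $\mu$, then $H$ is elementary.*

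*Proof.* Apply the Margulis lemma and Lemma 3.2 with $A=\{g\}$ and with $A=\{[u,v]:u,v\in U\}$, respectively. In (b), if $A\subset\Phi(H)$ then $H$ is finite-by-abelian, hence elementary. ∎

## 4. Divergent sequences

Assume $b_i\to\infty$, and choose $o_i\in X_i$ moved at most $b_i+1$ by $\rho_i(S)$. The ultralimit $T_\omega$ of $(X_i,d/b_i,o_i)$ is an $\mathbb R$-tree on which $\Gamma$ acts through $L$. Every point is moved at least $1$ by some generator. So there is a unique minimal invariant subtree $T$, and it has no global fixed point.

### 4.1. Supports

Call $H\le\Gamma$ *$\omega$-elementary* if, for each finitely generated $H'\le H$, the group $\rho_i(H')$ is elementary for almost all $i$.

**Lemma 4.1.** *The image in $L$ of an $\omega$-elementary group $H$ has a nilpotent subgroup of index at most $k$ and class at most $n+2$.*

*Proof.* A finitely generated $H'\le H$ has finitely many subgroups of index at most $k$. By Lemma 3.1, one of them has $\rho_i$-image of class at most $n+2$ for almost all $i$. Its image in $L$ then has class at most $n+2$.

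Exhaust $H$ by an increasing sequence of finitely generated subgroups. By König's lemma, such finite index subgroups can be chosen compatibly with intersection. Take their union. ∎

We attach to each $\omega$-elementary group $H$ a number $r(H)\in\{0,\dots,n+1\}$ and a *support* $\sigma(H)=(\sigma_i)$.

- Suppose some finitely generated $H'\le H$ has $\rho_i(H')$ infinite for almost all $i$. Let $\sigma_i$ be the limit set of $\rho_i(H')$, and put $r(H)=0$.
- Otherwise choose a finitely generated $H'\le H$ minimizing $\lim\dim\operatorname{Fix}\rho_i(H')$. Put $\sigma_i=\operatorname{Fix}\rho_i(H')$ and $r(H)=1+\lim\dim\sigma_i$.

Comparing two choices of $H'$ with the group they generate shows that the support is well defined, up to equality for almost all $i$. The same comparison gives the following properties.

**(S1)** Each element of $H$ preserves $\sigma_i$ for almost all $i$. If $r(H)>0$, it fixes $\sigma_i$ pointwise for almost all $i$.

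**(S2)** If $H\le H_1$ are $\omega$-elementary, then $r(H_1)\le r(H)$. If equality holds, the supports agree. If $r(H_1)>0$, then $\sigma(H_1)\subset\sigma(H)$.

**(S3)** The group $gHg^{-1}$ has the same $r$ as $H$, and has support $(\rho_i(g)\sigma_i)$.

Let $P(H)$ be the group of all $g\in\Gamma$ that preserve $\sigma_i$ for almost all $i$. It contains the normalizer of $H$.

**Lemma 4.2.** (a) *Arc stabilizers $\Gamma(I)$ are $\omega$-elementary.*

(b) *If $H$ is $\omega$-elementary, $H\lhd E\le\Gamma$, and $E/H$ is virtually abelian, then $E$ is $\omega$-elementary.*

*Proof.* (a) Let $I$ have length $2\ell$. Represent it by unit speed geodesic segments $\alpha_i$ with midpoints $\alpha_i(0)$. An element $g\in\Gamma(I)$ moves their endpoints by $o(b_i)$.

We use the standard exponential convergence of geodesics in CAT$(-1)$ spaces. If two segments have corresponding endpoints within $\delta$, then a point of one at distance at least $\delta+t$ from both its ends is within $O(e^{-t})$ of the other. It follows that there are numbers $t_i(g)=o(b_i)$ with
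$$\sup_{|s|\le\ell b_i/2}d\bigl(\rho_i(g)\alpha_i(s),\,\alpha_i(s+t_i(g))\bigr)\to0 .$$
Translations commute, so composing finitely many of these estimates gives
$$d\bigl(\rho_i(g)\alpha_i(0),\alpha_i(0)\bigr)\to0\qquad\text{for every }g\in[\Gamma(I),\Gamma(I)].\tag{1}$$
Now apply Corollary 3.3(b) to the images of any finitely generated subgroup of $\Gamma(I)$.

(b) Let $E'\le E$ be finitely generated. Since $E\le P(H)$, the group $\rho_i(E')$ preserves $\sigma_i$ for almost all $i$. This suffices if $r(H)=0$.

If $r(H)>0$, choose a finite index subgroup $E''\le E'$ whose commutator subgroup lies in $H$. By (S1), the commutators of a finite generating set of $E''$ act trivially on $\sigma_i$ for almost all $i$. So $\rho_i(E'')$ is finite-by-abelian, and $\rho_i(E')$ is elementary. ∎

We write $r(I)$, $\sigma(I)$ and $P(I)$ for the objects attached to $\Gamma(I)$. By (S2) and (S3), $r$ is a rank on the arcs of $T$, and a full subarc of $I$ has the same support as $I$.

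**Proposition 4.3.** *With this rank, the action on $T$ is graded.*

*Proof.* We show by induction on $r(I)$ that an arc $I$ is a finite union of steady and radial arcs.

If $r(I)>0$, put $F_i=\sigma_i(I)$. If $r(I)=0$ and $\sigma_i(I)$ has two points, let $F_i$ be the geodesic joining them. In these two cases put $\beta_i=d(\cdot,F_i)$. Let $F_\omega\subset T_\omega$ be the possibly empty set of points represented by sequences in $F_i$.

In the remaining case $\sigma_i(I)$ is one point at infinity. Let $\beta_i$ be a Busemann function of that point, and put $F_\omega=\emptyset$.

In all cases the function
$$\beta((x_i))=\lim\frac{\beta_i(x_i)-\beta_i(o_i)}{b_i}$$
on $T_\omega$ is convex, $1$-Lipschitz and $P(I)$-invariant. In the Busemann case, invariance holds because the stabilizer of $\sigma_i(I)$ in $\Gamma_i$ has that point as its limit set, and so preserves horospheres.

From every point outside $F_\omega$ there issues an arc of $T_\omega$ along which $\beta$ decreases at unit speed. To obtain it, take the limit of geodesics heading toward $F_i$, or toward the point at infinity.

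Let $M\subset I$ be the closed interval, possibly a point, on which $\beta|_I$ is minimal. Write $I=I_-\cup M\cup I_+$. By convexity, $\beta$ is strictly monotone on each of $I_\pm$. Discard degenerate pieces. Pieces of smaller rank are handled by induction, so consider a piece of rank $r(I)$.

*Such a piece $I_\pm$ is radial.* If $J$ and $gJ$ are full subarcs of it, both have support $\sigma(I)$, so $g\in P(I)$. Then $\beta(gx)=\beta(x)$ for $x\in J$. Strict monotonicity gives $gx=x$.

*Such a piece $M$ is steady.* We first claim that $M\subset F_\omega$. Otherwise, since $F_\omega$ is closed, some interior point of $M$ has a direction in which $\beta$ decreases. One of the two directions along $M$ differs from it. This gives a geodesic on which $\beta$ is first constant and then decreasing, contradicting convexity.

Now let $J\subset M$ be full and let $g\in\Gamma(J)$. If $r(I)>0$, then $g$ fixes $F_\omega$ pointwise by (S1). If $r(I)=0$, then $F_\omega$ is a line preserved by $g$, and $g$ fixes an arc in it, so again $g$ fixes it pointwise. Hence $\Gamma(J)=\Gamma(M)$. ∎

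### 4.2. Proof of Theorem A

**Part (1).** The action of $L$ on $T$ is graded by Proposition 4.3. Suppose $T$ is not a line. By Theorem C(2), $L$ splits over a group whose preimage $E\le\Gamma$ is a germ stabilizer or is $\Gamma(I)$-by-cyclic. A germ stabilizer is an increasing union of arc stabilizers. So $E$ is $\omega$-elementary in both cases, by Lemma 4.2. Lemma 4.1 gives the claim.

Suppose $T$ is a line. The kernel of the action is then an arc stabilizer, and the image of $\Gamma$ in $\operatorname{Isom}(\mathbb R)$ is virtually abelian. So $\Gamma$ is $\omega$-elementary, and Lemma 4.1 applies to all of $L$. The image in $\operatorname{Isom}(\mathbb R)$ is $\mathbb Z^m$ or $\mathbb Z^m\rtimes\{\pm1\}$ with $m\ge1$. Thus $L$ maps onto $\mathbb Z$ or the infinite dihedral group, and splits over the kernel.

If $\Gamma$ is finitely presented, apply Dunwoody's resolution by tracks [DD, Chapter VI] to the Bass–Serre tree just obtained. It gives a $\Gamma$-tree mapping equivariantly to that tree, whose edge stabilizers are finitely generated and fix edges of the original tree. The new tree also has no global fixed point. So $\Gamma$ splits over a finitely generated subgroup of $E$. The vertex groups are then finitely generated as well.

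**Part (2).** If $r(I)=0$, put $\mathbb A(I)=P(I)$. Otherwise let $\mathbb A(I)$ consist of the elements fixing $\sigma_i(I)$ pointwise for almost all $i$.

This group is $\omega$-elementary and contains $\Gamma(I)$. It has the same $r$ and support as $\Gamma(I)$, and is determined by that support. Lemma 4.1, (S2) and (S3) now give all the assertions, except for the inclusion $\mathbb A(I)\subset\mathbb A(J)$ when $J\subset I$ and $r(I)>0=r(J)$.

In that case choose a finitely generated $H\le\Gamma(I)$ with $\operatorname{Fix}\rho_i(H)=\sigma_i(I)$. For almost all $i$, the finite group $\rho_i(H)$ preserves $\sigma_i(J)$. If it fixes this set pointwise, then $\sigma_i(J)\subset\partial\sigma_i(I)$, and the inclusion follows.

Otherwise $\sigma_i(J)$ is the pair of endpoints of a geodesic $F_i$, and some $h\in H$ reverses $F_i$ for almost all $i$. The finite group $\rho_i(H)$ fixes a point $p_i\in F_i$, so $p_i\in\sigma_i(I)$.

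Take a finitely generated subgroup of $\Gamma(J)$ whose images are almost all infinite. Some generator, or product of two generators, acts on $F_i$ as a nontrivial translation for almost all $i$. Call this element $u$. Then $\rho_i([h,u])$ also translates $F_i$ nontrivially. By (1) applied to $J$, its translation length tends to $0$.

If $g\in\mathbb A(I)$, then $\rho_i(g)$ fixes $p_i$ for almost all $i$. By the Margulis lemma, $\langle\rho_i(g),\rho_i([h,u])\rangle$ is then elementary. So $\rho_i(g)$ preserves $\sigma_i(J)$, that is, $g\in\mathbb A(J)$.

Each $\mathbb A(I)$ contains the kernel of the action on $T$. Hence the images of these groups in $\operatorname{Isom}(T)$ have the same properties, which imply Kapovich's definition of semistability.

**Part (3).** The kernel of the action on $T$ is normal and $\omega$-elementary. Its support is therefore $\Gamma_i$-invariant for almost all $i$. Since $\Gamma_i$ is nonelementary, the kernel has $r>0$. The pointwise stabilizer of the support in $\Gamma_i$ is finite and normal, so (S1) gives the claim. ∎

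**Example 4.4.** Let $V$ be a nonuniform lattice in the isometry group of the quaternionic hyperbolic plane. It has property (T), hence property FA. Let $P$ be a torsion-free nilpotent subgroup of finite index in a cusp group; it is not virtually abelian. Choose $z\ne1$ in the center of $P$.

Put $\Gamma=V*_PV$. Let $\rho_i:\Gamma\to V$ be the identity on the first factor and conjugation by $z^i$ on the second. The images are discrete. For each $R$, the set $B_R$ of points moved at most $R$ by a fixed finite generating set of $V$ is bounded. So $B_R\cap z^iB_R=\emptyset$ for large $i$, and hence $b_i\to\infty$.

In any splitting of $L$, the two copies of $V$ have disjoint nonempty fixed sets, and $P$ fixes the bridge between them. Since $P$ embeds in $L$, the group $L$ does not split over a virtually abelian subgroup.

## 5. Convergent sequences: proof of Theorem B

**Part (1).** Suppose a finite index subgroup $\Gamma'\le\Gamma$ fixes a point $\xi\in X_\infty\cup\partial X_\infty$. We claim that any finitely many elements of $[\Gamma',\Gamma']$ move some common point less than $\mu$.

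This is clear if $\xi\in X_\infty$. If $\xi$ is at infinity, these elements preserve each horosphere centered at $\xi$. Since $X_\infty$ is CAT$(-1)$, their displacements tend to $0$ along a ray toward $\xi$.

The same strict inequalities hold in $X_i$ for almost all $i$. By Corollary 3.3(b), $\rho_i(\Gamma')$ is elementary. It has finite index in $\Gamma_i$, which is a contradiction.

**Part (2).** Let $p_i$ be the projection of $o_i$ to the $\Gamma_i$-invariant convex set $\operatorname{Fix}\Phi_i$. In a CAT$(-1)$ space, projection to a convex set contracts exponentially with the distance to that set. So if $d(o_i,p_i)\to\infty$, the generators would move $p_i$ by $o(1)$, and $\Gamma_i$ would be elementary. Hence $\lim d(o_i,p_i)<\infty$.

Every sequence $g_i\in\Phi_i$ therefore has a limit. These limits form a normal subgroup $\Phi_\infty$ of $\Gamma^{\rm geo}$.

Let $o=(o_i)$. By Corollary 3.3(a), any element of $\Gamma^{\rm geo}$ that moves each point of the finite set $\rho_\infty(S^{n+2})o$ less than $\mu$ lies in $\Phi_\infty$. So $\Phi_\infty$ is open.

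Identify $T_{p_i}X_i$ isometrically with $\mathbb R^n$, so that $\Phi_i\le O(n)$. By Rauch comparison, the maps $\exp_{p_i}$ are uniformly bi-Lipschitz on each ball. They converge to a homeomorphism $\mathbb R^n\to X_\infty$. It conjugates $\Phi_\infty$ to the closed subgroup of $O(n)$ formed by limits of sequences in $\Phi_i$. Thus $\Phi_\infty$ is compact.

If $\lim|\Phi_i|<\infty$, then $\Phi_\infty$ is finite and open, so $\Gamma^{\rm geo}$ is discrete. Otherwise, compactness of $O(n)$ gives elements $g_i\in\Phi_i$ whose largest rotation angles $\theta_i>0$ tend to $0$. For $0<t<1$, the powers $g_i^{\lfloor t/\theta_i\rfloor}$ converge to an element with largest rotation angle $t$. So $\Phi_\infty$, and hence $\Gamma^{\rm geo}$, is not discrete. In this case $\Phi_i\ne1$ for almost all $i$, so $\operatorname{Fix}\Phi_i$ is a proper submanifold.

**Part (3).** If $\rho_\infty(g)=1$, then $\rho_i(g)$ moves each point of $\rho_i(S^{n+2})o_i$ by $o(1)$. Apply Corollary 3.3(a). ∎
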